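\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\scprod}{\langle}{\rangle}

\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fv}{{\mathfrak v}}
\newcommand{\fD}{{\mathfrak D}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fN}{{\mathfrak N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
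\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of a minimax principle]{A short proof of a minimax principle in spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 49R05; Secondary 47A10, 47A75}
\keywords{Minimax values, spectral gaps, relatively bounded perturbations, off-diagonal perturbations}

\begin{document}

\begin{abstract}
  The four minimax theorems of Seelmann in [Complex Anal.\ Oper.\ Theory \textbf{16} (2022), Paper No.~29] are given a short
  common proof. One elementary inequality for a bounded regularization of the perturbed operator replaces both the graph norm
  estimates and the block diagonalization theory used there. The same argument covers operator perturbations of any relative
  bound below one, as well as off-diagonal form perturbations that preserve the form domain but need not be semibounded.
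\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:intro}

For a nonnegative self-adjoint operator $S$, the Courant minimax values
\begin{equation*}
  \lambda_k(S)
  =
  \inf_{\substack{\fM\subset\Dom(S^{1/2})\\ \dim\fM=k}}\ \sup_{\substack{x\in\fM\\ \norm{x}=1}} \norm{S^{1/2}x}^2
\end{equation*}
list the eigenvalues below the essential spectrum and, once these are exhausted, stay at its infimum. Taking for $S$ the positive
part of an indefinite operator $B$ gives access to eigenvalues in a gap. The trial subspaces then lie in a spectral subspace of
$B$, which is rarely known. One would rather build them from the spectral subspaces of a reference operator $A$.

Abstract principles of this kind go back to Griesemer and Siedentop~\cite{GS99}, Griesemer, Lewis, and Siedentop~\cite{GLS99},
and Dolbeault, Esteban, and S\'er\'e~\cite{DES00}. The last of these works and its successors~\cite{MM15,SST20,DES22} use Schur
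complements and impose a variational gap condition. Seelmann~\cite{See22}, continuing his appendix to~\cite{NSTTV20} on bounded
perturbations, derived from~\cite{GLS99} four theorems that need no such condition.

The main difficulty in~\cite{See22} concerns domains: a vector in the positive spectral subspace of $B$ has to be shown to lie in
the operator or form domain whenever its projection to the positive spectral subspace of $A$ does. For infinitesimal
perturbations this is done there by estimating a commutator and a spectral radius in the graph norm. The other three theorems are
treated with angular operators, and the two off-diagonal ones also depend on the block diagonalization theory
of~\cite{MSS16,GKMSV17}. In this note, the domain question is settled for all four theorems at once by one inequality and
monotone convergence. Apart from the spectral theorem and the closed graph theorem, only two textbook results are used, the
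Kato-Rellich theorem and the Heinz inequality. They serve to pass between operators and forms.

\subsection*{Main results}
We keep the notation of~\cite{See22}. In particular, $\EE_S$ is the spectral measure of a self-adjoint operator $S$.

\begin{hypothesis}\label{hyp}
  The operators $A$ and $B$ are self-adjoint on a Hilbert space $\cH$, and
  \begin{gather*}
    P_+ := \EE_A((0,\infty)),\quad P_- := I-P_+,\quad Q_+ := \EE_B((0,\infty)),\quad Q_- := I-Q_+,\\
    \cD_\pm := \Ran P_\pm\cap\Dom(A),\quad \fD := \Dom(\abs{A}^{1/2}),\quad \fD_\pm := \Ran P_\pm\cap\fD.
  \end{gather*}
  The form of $B$ is $\fb[x,y] := \scprod{\abs{B}^{1/2}x,\sign(B)\abs{B}^{1/2}y}$ on $\Dom(\abs{B}^{1/2})$, and $\fb[x]$ is short
  for $\fb[x,x]$. The form $\fa$ of $A$ is defined in the same way.
\end{hypothesis}

Our proof rests on the observation that in each of Seelmann's theorems the form $\fb$ is bounded below on $\fD_+$, and that this
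can take the place of the structural assumptions on the perturbation.

\begin{theorem}\label{thm:main}
  In the setting of Hypothesis~\ref{hyp}, let $\Dom(\abs{B}^{1/2})=\fD$, and let $c\ge0$ be such that
  \begin{equation}\label{eq:signs}
    \fb[x]\le0 \ \text{ for } x\in\fD_-
    \qquad\text{and}\qquad
    \fb[x]\ge-c\norm{x}^2 \ \text{ for } x\in\fD_+ .
  \end{equation}
  Suppose that $\norm{P_+Q_-}<1$; this is automatic if $\fb[x]>0$ for all $x\in\fD_+\setminus\{0\}$.

  Then $\dim\Ran P_+=\dim\Ran Q_+$, and every $k\in\NN$ with $k\le\dim\Ran P_+$ satisfies
  \begin{equation}\label{eq:form}
    \lambda_k(B|_{\Ran Q_+})
    =
    \inf_{\substack{\fM_+\subset\fD_+\\ \dim\fM_+=k}}\ \sup_{\substack{x\in\fM_+\oplus\fD_-\\ \norm{x}=1}} \fb[x].
  \end{equation}
  If $\Dom(A)=\Dom(B)$, then also
  \begin{equation}\label{eq:op}
    \lambda_k(B|_{\Ran Q_+})
    =
    \inf_{\substack{\fM_+\subset\cD_+\\ \dim\fM_+=k}}\ \sup_{\substack{x\in\fM_+\oplus\cD_-\\ \norm{x}=1}} \scprod{x,Bx}.
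  \end{equation}
\end{theorem}

The size of $c$ plays no role. The next statement collects the four theorems of~\cite{See22}, each with weaker hypotheses. As
usual, $V$ has $A$-bound less than $1$ if $\Dom(V)\supset\Dom(A)$ and $\norm{Vx}\le a\norm{x}+b\norm{Ax}$ on $\Dom(A)$ for some
$a\ge0$ and $0\le b<1$.

\begin{corollary}\label{cor:main}
  In the setting of Hypothesis~\ref{hyp}, let one of the following hold.
  \begin{enumerate}
    \renewcommand{\theenumi}{\alph{enumi}}

    \item
    $B=A+V$ with a symmetric operator $V$ of $A$-bound less than $1$, $\norm{P_+Q_-}<1$, and $\scprod{x,Bx}\le0$ on $\cD_-$.

    \item
    $A$ is bounded below or above, and $\norm{P_+Q_-}<1$. Moreover, either $\Dom(\abs{B}^{1/2})=\fD$ and $\fb[x]\le0$ on $\fD_-$,
    or $\Dom(B)=\Dom(A)$ and $\scprod{x,Bx}\le0$ on $\cD_-$.

    \item
    $B=A+V$ with a symmetric operator $V$ such that $\Dom(V)\supset\Dom(A)$ and $P_+VP_+=P_-VP_-=0$ on $\Dom(A)$.

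    \item
    $\Dom(\abs{B}^{1/2})=\fD$ and $\fb=\fa+\fv$ with a symmetric form $\fv$ such that $\fv[P_+x,P_+y]=\fv[P_-x,P_-y]=0$ for
    $x,y\in\fD$.
  \end{enumerate}
  Then $\dim\Ran P_+=\dim\Ran Q_+$, and~\eqref{eq:form} holds for all $k\in\NN$ with $k\le\dim\Ran P_+$. So does~\eqref{eq:op}
  whenever $\Dom(A)=\Dom(B)$, in particular in cases~\textup{(a)} and~\textup{(c)}.
\end{corollary}

\begin{remark}
  (1)
  Cases (a)--(d) contain Theorems~1.2--1.5 of~\cite{See22}, in this order. There, $V$ is infinitesimal in~(a), and in~(b) it is
  assumed that $\norm{P_+-Q_+}<1$, which implies our condition because $P_+Q_-=(P_+-Q_+)Q_-$. In~(c) the $A$-bound of $V$ is
  required to be less than $1$, whereas we only need $B$ to be self-adjoint. In~(d) we have dropped the semiboundedness of $B$
  and the relative bound on $\fv$; the equality of the form domains remains a hypothesis.

  (2)
  It is asked in~\cite[Remark~3.5]{See22} whether $\norm{P_+Q_-}<1$ implies $P_+Q_+\cD_+=\cD_+$ for perturbations that are not
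  infinitesimal. We do not decide this. Case~(a) gives the minimax formulas without it, since we prove regularity only in the
  form domain and deduce~\eqref{eq:op} by density.
\end{remark}

Section~\ref{sec:applications} derives Corollary~\ref{cor:main} from Theorem~\ref{thm:main}, and Section~\ref{sec:proof} proves
the theorem. Appendix~\ref{sec:heinz} records the standard facts relating operator and form domains.

\section{Applications to perturbations}\label{sec:applications}

We use the semibounded version of the Kato-Rellich theorem~\cite[Theorem~V.4.11]{Kato95}: if $S$ is self-adjoint and bounded
below and $W$ is symmetric with $S$-bound less than $1$, then $S+W$ is self-adjoint and bounded below.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
  We check the hypotheses of Theorem~\ref{thm:main}. If $\Dom(A)=\Dom(B)$, then by Lemma~\ref{lem:domains} the form domains
  agree, and identities and non-strict inequalities for $\fa$ and $\fb$ extend from $\cD_\pm$ to $\fD_\pm$. In cases~(a) and~(b)
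  it therefore suffices to bound $\fb$ from below on $\fD_+$.

  (a).
  In the Hilbert space $\Ran P_+$, the operator $S:=A|_{\cD_+}$ is self-adjoint and nonnegative, and $W:=P_+V|_{\cD_+}$ is
  symmetric with $S$-bound less than $1$. Hence, for some $c\ge0$, we have $\fb[x]=\scprod{x,(S+W)x}\ge-c\norm{x}^2$ on $\cD_+$,
  and the bound extends to $\fD_+$.

  (b).
  We claim that $\Ran(Q_-P_+)\subset\fD$. Note that $Q_-$ leaves $\fD=\Dom(\abs{B}^{1/2})$ invariant. If $A$ is bounded above,
  the claim thus follows from $\Ran P_+\subset\fD$. If $A$ is bounded below, then $\Ran P_-\subset\fD$. As an operator on
  $\Ran Q_-$, the product $Q_-P_-=I-Q_-P_+$ is invertible since $\norm{Q_-P_+}=\norm{P_+Q_-}<1$. Hence
  $\Ran Q_-=\Ran(Q_-P_-)\subset\fD$, and the claim follows again. The operator $K:=\abs{B}^{1/2}Q_-P_+$ is now bounded by the
  closed graph theorem, and
  \begin{equation*}
    \fb[x]\ge\fb[Q_-x]=-\norm{Kx}^2\ge-\norm{K}^2\norm{x}^2 \quad\text{ for } x\in\fD_+ .
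  \end{equation*}

  (c) and (d).
  Here $\fb[x]=\fa[x]$ for $x\in\fD_+\cup\fD_-$. Thus $\fb$ is nonpositive on $\fD_-$ and strictly positive on
  $\fD_+\setminus\{0\}$, so that the theorem applies with $c=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: The regularization approach}\label{sec:proof}

In this section we assume that $\Dom(\abs{B}^{1/2})=\fD$ and that~\eqref{eq:signs} holds. In particular, $\fD$ is invariant under
the spectral projections of both $A$ and $B$. With $J:=P_+-P_-$, the mixed terms in $\re\fb[Jz,z]$ cancel, so that
\begin{equation}\label{eq:accretive}
  \re\scprod{Jz,Bz}=\fb[P_+z]-\fb[P_-z]\ge-c\norm{z}^2 \quad\text{ for } z\in\Dom(B).
\end{equation}
This inequality is inherited, with the same constant, by the bounded operators
\begin{equation*}
  B_\eps:=B(I+\eps^2B^2)^{-1},\quad\eps>0 .
\end{equation*}

\begin{lemma}\label{lem:key}
  For all $x\in\cH$ and $\eps>0$ we have $\re\scprod{Jx,B_\eps x}\ge-c\norm{x}^2$.
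\end{lemma}

\begin{proof}
  The vectors $z:=(I+\eps^2B^2)^{-1}x$ and $w:=\eps Bz$ belong to $\Dom(B)$ and satisfy $x=z+\eps Bw$ and $B_\eps x=Bz$.
  Applying~\eqref{eq:accretive} to both of them gives
  \begin{align*}
    \re\scprod{Jx,B_\eps x}
    &=\re\scprod{Jz,Bz}+\re\scprod{Bw,Jw}\\
    &\ge-c\bigl(\norm{z}^2+\norm{w}^2\bigr)=-c\scprod{z,x}\ge-c\norm{x}^2 .\qedhere
  \end{align*}
\end{proof}

Letting $\eps$ tend to zero answers the domain question from the introduction.

\begin{lemma}\label{lem:regularity}
  If $x\in\Ran Q_+$ and $P_+x\in\fD$, then $x\in\fD$.
\end{lemma}

\begin{proof}
  Put $u:=P_+x$. Then $x=2u-Jx$ and $B_\eps x=\abs{B_\eps}x$. Lemma~\ref{lem:key} and the Cauchy-Schwarz inequality for the
  nonnegative operator $\abs{B_\eps}$ yield
  \begin{align*}
    \scprod{x,\abs{B_\eps}x}
    &\le 2\re\scprod{u,\abs{B_\eps}x}+c\norm{x}^2\\
    &\le 2\scprod{u,\abs{B_\eps}u}+\tfrac12\scprod{x,\abs{B_\eps}x}+c\norm{x}^2 .
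  \end{align*}
  Since $\scprod{u,\abs{B_\eps}u}\le\norm{\abs{B}^{1/2}u}^2$, we arrive at
  \begin{equation*}
    \int_{\mathbb R}\frac{\abs{t}}{1+\eps^2t^2}\,\mathrm d\scprod{x,\EE_B(t)x}
    =\scprod{x,\abs{B_\eps}x}
    \le4\norm{\abs{B}^{1/2}u}^2+2c\norm{x}^2 .
  \end{equation*}
  Monotone convergence as $\eps\downarrow0$ shows that $x\in\Dom(\abs{B}^{1/2})=\fD$.
\end{proof}

Integrating over $\eps$ instead gives the angle condition. This is needed only for cases~(c) and~(d) of
Corollary~\ref{cor:main}.

\begin{lemma}\label{lem:angle}
  If $\fb[x]>0$ for all $x\in\fD_+\setminus\{0\}$, then $\norm{P_+Q_-}\le1/\sqrt2$.
\end{lemma}

\begin{proof}
  We may take $c=0$. Write $x\in\Ran Q_-$ as the orthogonal sum of $x_0\in\Ker B$ and $y\in\Ran\EE_B((-\infty,0))$. The identity
  in~\eqref{eq:accretive} gives $\fb[P_+x_0]=\fb[P_-x_0]\le0$, so that $P_+x_0=0$. For $t<0$ we have
  $\int_0^\infty t(1+\eps^2t^2)^{-1}\,\mathrm d\eps=-\pi/2$, with an integrand of constant sign. Fubini's theorem therefore
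  applies to the finite complex measure $\scprod{Jy,\EE_B(\cdot)y}$, and Lemma~\ref{lem:key} shows that
  \begin{equation*}
    0\le\frac2\pi\int_0^\infty\re\scprod{Jy,B_\eps y}\,\mathrm d\eps=-\scprod{Jy,y}=\norm{y}^2-2\norm{P_+y}^2 .
  \end{equation*}
  Hence $\norm{P_+x}^2=\norm{P_+y}^2\le\norm{y}^2/2\le\norm{x}^2/2$.
\end{proof}

\begin{remark}
  The bound $1/\sqrt2$ is well known. It goes back to the $\tan2\Theta$ theorem of Davis and Kahan~\cite{DK70}, and the versions
  used in~\cite{See22} are those of~\cite{MSS16,GKMSV17}. The idea of its proof is not new either. The operator $2\eps^2B_\eps$
  is the sum of the resolvents of $B$ at $\pm\mathrm i/\eps$, and deriving the semidefiniteness of spectral subspaces from
  resolvent integrals over the imaginary axis is the method of Langer and Tretter~\cite{LT98,LT01}. See also Motovilov and
  Selin~\cite{MS06}, who transfer accretivity from $JB$ to $J\sign(B)$. What appears to be new is the use of such an inequality,
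  with arbitrary $c$, to obtain Lemma~\ref{lem:regularity}.
\end{remark}

The remaining comparison of trial subspaces is the argument of Griesemer, Lewis, and Siedentop~\cite{GLS99}, see
also~\cite[Appendix~A]{See22}. We give it in full.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The assertion that $\norm{P_+Q_-}<1$ is automatic in the strictly positive case follows from Lemma~\ref{lem:angle}. Consider
  \begin{equation*}
    T:=P_+|_{\Ran Q_+}\colon\Ran Q_+\to\Ran P_+ .
  \end{equation*}
  As an operator on $\Ran P_+$, the product $P_+Q_+=I-P_+Q_-$ is invertible, so $T$ is onto. If $Tx=0$, then $x\in\fD_-$ by
  Lemma~\ref{lem:regularity}. Hence $\norm{\abs{B}^{1/2}x}^2=\fb[x]\le0$, that is, $x\in\Ker B\cap\Ran Q_+=\{0\}$. Thus $T$ is a
  bounded bijection, and $\dim\Ran P_+=\dim\Ran Q_+$.

  Fix $k\le\dim\Ran P_+$ and write $\lambda:=\lambda_k(B|_{\Ran Q_+})\ge0$. For a $k$-dimensional subspace $\fM_+\subset\fD_+$,
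  let $s(\fM_+)$ be the supremum in~\eqref{eq:form}. By Lemma~\ref{lem:regularity}, the $k$-dimensional space $T^{-1}\fM_+$ lies
  in $\fD\cap\Ran Q_+$, and consequently in $\fM_+\oplus\fD_-$. The definition of $\lambda$ now gives
  \begin{equation}\label{eq:lower}
    s(\fM_+)\ge\lambda .
  \end{equation}

  Conversely, let $\mu>\lambda$ and $F:=\EE_B((0,\mu])$. The rank of $F$ is at least $k$, since otherwise every $k$-dimensional
  subspace of $\fD\cap\Ran Q_+$ would contain a unit vector from $\Ran\EE_B((\mu,\infty))$, forcing $\lambda\ge\mu$. Choose a
  $k$-dimensional subspace $\fN\subset\Ran F\subset\Dom(B)$. Then $T\fN$ is a $k$-dimensional subspace of $\fD_+$. Each
  $x\in T\fN\oplus\fD_-$ can be written as $x=u+v$ with $u\in\fN$ and $v\in\fD_-$, because $Tu=u-P_-u$. Since $(I-F)x=(I-F)v$,
  \begin{equation*}
    \fb[x]=\fb[Fx]+\fb[(I-F)v]=\fb[Fx]+\fb[v]-\fb[Fv]\le\mu\norm{x}^2,
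  \end{equation*}
  where we used $\fb[v]\le0\le\fb[Fv]$. Thus $s(T\fN)\le\mu$, and letting $\mu\downarrow\lambda$ proves~\eqref{eq:form}.

  Finally, let $\Dom(A)=\Dom(B)$. For $\fM_+\subset\cD_+$, the supremum in~\eqref{eq:op} equals $s(\fM_+)$ by
  Lemma~\ref{lem:domains}. It is therefore at least $\lambda$ by~\eqref{eq:lower}, and at most $\mu$ for the subspace $T\fN$,
  which now lies in $\cD_+$. This proves~\eqref{eq:op}.
\end{proof}

\appendix

\section{Operator and form domains}\label{sec:heinz}

We need the following case of the Heinz inequality, see~\cite[Theorem~I.7.1]{Kre71}. Let $S_1,S_2\ge I$ be self-adjoint with
$\Dom(S_1)\subset\Dom(S_2)$ and $\norm{S_2x}\le C\norm{S_1x}$ on $\Dom(S_1)$. Then $\Dom(S_1^{1/2})\subset\Dom(S_2^{1/2})$ and
$\norm{S_2^{1/2}x}\le C^{1/2}\norm{S_1^{1/2}x}$ on $\Dom(S_1^{1/2})$.

\begin{lemma}\label{lem:domains}
  In the setting of Hypothesis~\ref{hyp}, let $\Dom(A)=\Dom(B)$. Then $\Dom(\abs{B}^{1/2})=\fD$. With respect to the norm
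  $\norm{(\abs{A}+I)^{1/2}\,\cdot\,}$ on $\fD$, the forms $\fa$ and $\fb$ are continuous, and $\cD_\pm$ is dense in $\fD_\pm$.
\end{lemma}

\begin{proof}
  Put $S_1:=\abs{A}+I$ and $S_2:=\abs{B}+I$. By the closed graph theorem, $S_2S_1^{-1}$ and $S_1S_2^{-1}$ are bounded. The Heinz
  inequality, used in both directions, shows that the form domains agree and that the norms $\norm{S_1^{1/2}\,\cdot\,}$ and
  $\norm{S_2^{1/2}\,\cdot\,}$ are equivalent. The form $\fa$ is bounded in the first norm and $\fb$ in the second. For
  $x\in\fD_\pm$, the vectors $\EE_A([-n,n])x\in\cD_\pm$ converge to $x$ in the first norm.
\end{proof}

\end{document}
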